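\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\bA}{\mathbb A}
\newcommand{\U}{\mathrm U}
\newcommand{\A}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\TT}{\mathbf T}
\newcommand{\mm}{\mathbf m}
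\newcommand{\sr}{\mathsf r}
\newcommand{\sj}{\mathsf j}
\newcommand{\sjb}{\overline{\mathsf j}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Braid group symmetries on quantum block triangular forms]{Braid group symmetries on quantum algebras of block triangular bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekhov and Mazzocco found a Poisson action of the braid group on bilinear forms which are upper triangular with $m\times m$ blocks. They quantized it for $m\le 2$ and conjectured a quantum action for every $m$. In this paper, we construct the quantum action for all $m$ by an explicit formula, both on the reflection equation algebra and on its affine extension. The blocks may have different sizes. More generally, we establish braid groupoid symmetries on twisted quantum coordinate algebras of parabolic subgroups of an arbitrary reductive group. These symmetries preserve integral forms and specialize to Poisson isomorphisms.
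\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Upper unitriangular $n\times n$ matrices, viewed as Gram matrices of bilinear forms, carry a Poisson bracket which is invariant under an action of the braid group $\Br_n$. This structure arises in the theory of Frobenius manifolds \cite{Du96,Ug99}, and Bondal \cite{Bo04} derived it from a symplectic groupoid. The bracket is quantized by a reflection equation \cite{MRS03}, and the braid group action survives the quantization \cite{MR08,CM11}.

Chekhov and Mazzocco \cite{CM13} extended the bracket to block upper triangular matrices $\bA=(\bA_{kl})_{1\le k,l\le n}$ with blocks of size $m\times m$. They showed that $\Br_n$ acts by the Poisson automorphisms $\bA\mapsto B_k\bA B_k^t$, where $B_k$ differs from the identity matrix only in the block rows and columns $k,k+1$, and there equals
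\begin{equation}\label{eq:classical}
\begin{pmatrix}\bA_{k,k+1}^t(\bA_{kk}^t)^{-1}&-1\\ \bA_{kk}(\bA_{kk}^t)^{-1}&0\end{pmatrix}.
\end{equation}
They also treated an affine extension, in which $\bA$ is the constant term of a series $\cG(u)$ and there is one more braid generator.

The quantum algebras are defined for every $m$. For $m=1,2$ the braid group action was quantized in \cite{CM13} in the product form $\bA\mapsto B\bA B^\dagger$, with Hermitian conjugates in place of transposes. For $m>2$ the quantum action was left as a conjecture. Its existence is recorded as unknown in the recent work of Brodsky--Chekhov--Tang \cite[\S1.2]{BCT26}.

The cases $m=1,2$ correspond to the quantum symmetric pairs of types AI and AII. Braid group symmetries for quantum symmetric pairs were constructed by Kolb--Pellegrini \cite{KP11} in many cases, and by Wang--Zhang \cite{WZ23} in all finite types. For $m\ge3$ and $n\ge2$ the block structure does not come from a Satake diagram, so these results do not apply.

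\subsection{Goal}
We construct the quantum action in the product form for all $m$, in the finite and in the affine case. We allow blocks of different sizes, for which the braid group action was thought to be lost already at the classical level \cite[Remark~2.2]{CM13}. We also show that such symmetries exist for parabolic subgroups of every reductive group.

\subsection{Braid group actions on quantum bilinear forms}\label{sec:introA}
Let $\mm=(m_1,\dots,m_n)$ be a composition of $N$. Set
\begin{align*}
R^+&=\sum_{i,j}q^{\delta_{ij}}e_{ii}\otimes e_{jj}+(q-q^{-1})\sum_{i<j}e_{ij}\otimes e_{ji},\\
R^-&=\sum_{i,j}q^{-\delta_{ij}}e_{ii}\otimes e_{jj}-(q-q^{-1})\sum_{i>j}e_{ij}\otimes e_{ji},
\end{align*}
and $R(u,v)=uR^+-vR^-$. Write $t_1$ for transposition in the first factor. Let $\cB_\mm$ be the $\mathbb Q(q^{1/2})$-algebra generated by the entries of a block upper triangular matrix $\bA=(a_{ij})$ of shape $\mm$, and by the entries of two-sided inverses of its diagonal blocks, subject to
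\begin{equation}\label{eq:RE}
R^-\bA_1(R^-)^{t_1}\bA_2=\bA_2(R^-)^{t_1}\bA_1R^-.
\end{equation}
The affine algebra $\cY_\mm$ is defined in the same way from a series $\cG(u)=\bA+\sum_{p\ge1}G^{(p)}u^{-p}$, with full matrices $G^{(p)}$ and the relation
\begin{equation}\label{eq:REaff}
R(u,v)\cG_1(u)R(u^{-1},v)^{t_1}\cG_2(v)=\cG_2(v)R(u^{-1},v)^{t_1}\cG_1(u)R(u,v).
\end{equation}
Our $q$ is the $q^{-1}$ of \cite{CM13,BCT26}. The algebra $\cB_\mm$ has an anti-involution $*$ which inverts $q^{1/2}$ and satisfies
\begin{equation}\label{eq:star}
a_{ij}^*=a_{ij}+(q-q^{-1})a_{ji},\qquad a_{ii}^*=qa_{ii},\qquad a_{ji}^*=a_{ji}\qquad(i<j).
\end{equation}
For a matrix $X$ over $\cB_\mm$ we put $X^\dagger=(X^*)^t$. Let $B_k$ be the matrix which differs from the identity only in the block rows and columns $k,k+1$, and there equals
\begin{equation}\label{eq:Bk}
q^{m_k}\begin{pmatrix}\bA_{k,k+1}^\dagger(\bA_{kk}^\dagger)^{-1}&-1\\ \bA_{kk}(\bA_{kk}^\dagger)^{-1}&0\end{pmatrix}.
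\end{equation}
Let $s_k\mm$ be obtained from $\mm$ by exchanging $m_k$ and $m_{k+1}$.

\begin{thmintro}[Theorems~\ref{thm:finite} and~\ref{thm:affine}]\label{thm:1}
Let $\mm$ be any composition.
\begin{itemize}
\item[(1)] The assignments $\bA\mapsto B_k\bA B_k^\dagger$ and $\cG(u)\mapsto B_k\cG(u)B_k^\dagger$ define algebra isomorphisms $\beta_k:\cB_{s_k\mm}\to\cB_\mm$ and $\beta_k:\cY_{s_k\mm}\to\cY_\mm$, for $1\le k<n$. They satisfy the braid relations.
\item[(2)] For $\mm=(m,\dots,m)$, the group $\Br_n$ therefore acts on $\cB_\mm$ and $\cY_\mm$. The action on $\cY_\mm$ extends to the affine braid group. Both actions descend to the quotients in which the quantum determinants of all diagonal blocks equal a fixed nonzero scalar.
\end{itemize}
\end{thmintro}

At $q=1$ the matrix \eqref{eq:Bk} becomes \eqref{eq:classical}. Thus Theorem~\ref{thm:1} solves the quantization problem of \cite{CM13} for all $m$.

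\subsection{Braid groupoid actions for parabolic subgroups}
Let $G$ be a connected complex reductive group with Weyl group $W$, and let $\tau$ be a diagram automorphism of any finite order. For a $\tau$-stable set $I$ of simple roots, let $P_I$ be the standard parabolic subgroup, $L_I$ its Levi factor, and $w_I$ the longest element of $W_I$. Twisting the product of the quantum coordinate algebra of $P_I$ gives an algebra $\cF_I$; see Section~\ref{sec:forms}. It is generated by the entries of a universal matrix $A$. For $M\supset I$, let $A^M$ be the projection of $A$ to $L_M$. Let $\psi$ be the Chevalley involution composed with $\tau$, and let $T_w$ be Lusztig's operators.

\begin{thmintro}[Theorem~\ref{thm:braid}]\label{thm:2}
There are algebra isomorphisms $\TT_w:\cF_{I'}\to\cF_I$, indexed by the $w\in W^\tau$ which map the simple roots in $I'$ onto those in $I$, such that $\TT_{ww'}=\TT_w\TT_{w'}$ whenever $\ell(ww')=\ell(w)+\ell(w')$. If $w=w_Iw_M$ with $M\supset I$ stable under $\tau$, then
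\[
\TT_w(A)=T_w^{-1}\,y^{-1}A\,\psi(y)\,T_w,\qquad y=A^M(A^I)^{-1}.
\]
\end{thmintro}

\begin{thmintro}[Theorem~\ref{thm:int}]\label{thm:3}
The isomorphisms $\TT_w^{\pm1}$ preserve the natural integral forms of the algebras $\cF_I$. At $q=1$ they give Poisson isomorphisms $P_I\to P_{I'}$ which satisfy the corresponding braid relations.
\end{thmintro}

We outline the proof. The entries of $\bA_{kk}^{-1}$ involve minors of size $m-1$, which makes a check on generators impractical. We consider instead the half twist of several consecutive blocks. It has a simple description: if $a$ is the Levi part of $A$ and $t$ is the half twist of the quantum Weyl group of the Levi factor, it sends $A$ to $(at)^{-1}A\,\psi(at)$. One identity, Proposition~\ref{prop:gauge}, shows that this map preserves the relations. The identity involves only the Levi factor, so it applies with or without a spectral parameter. The braid generators are then ratios of half twists.

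The coproduct identity that we use for $A$ is the one known for universal $K$-matrices \cite{BK19,AV22}. Quasi $K$-matrices were used to construct braid group symmetries in \cite{WZ23}. Our proof of the braid relations in Theorem~\ref{thm:2} amounts to a factorization of $y$, analogous to the factorization of quasi $K$-matrices in \cite{DK19,WZ23}.

\subsection{Future work}
When $\tau$ permutes the factors of a product cyclically, the points of $P_I$ have the shape of Stokes data at a pole of higher order; see Section~\ref{sec:cyclic}. It would be interesting to compare Theorem~\ref{thm:3} with the braiding of Stokes data in \cite{Boa14}. We also expect Theorem~\ref{thm:2} to extend to Kac--Moody algebras with Levi factors of finite type.

\subsection{Organization}
Section~\ref{sec:pre} fixes conventions and introduces the algebras $\cF_I$. Theorems~\ref{thm:2} and~\ref{thm:3} are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:1} in Section~\ref{sec:A}. Section~\ref{sec:ex} contains examples.

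\section{Preliminaries}\label{sec:pre}

\subsection{Quantum groups}\label{sec:qg}
Let $\Lambda$ be the character lattice of a maximal torus of $G$, with simple roots $\alpha_i$ ($i\in\I$). Fix a positive definite $W$-invariant rational form on $\Lambda$ with $d_i=(\alpha_i,\alpha_i)/2\in\Z$, and an isometry $\tau$ of $\Lambda$ permuting the simple roots. Choose $D\ge1$ with $D(\Lambda,\Lambda)\subset2\Z$. Put $\F=\mathbb Q(q^{1/D})$ and $q_i=q^{d_i}$.

The quantum group $\U$ is the $\F$-algebra with the usual generators $E_i,F_i,K_\mu$ ($\mu\in\Lambda$) and relations. We use the coproduct
\[
\Delta(E_i)=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_{-\alpha_i}\otimes F_i,\qquad\Delta(K_\mu)=K_\mu\otimes K_\mu,
\]
and write $S$ for the antipode and $\epsilon$ for the counit. The subalgebras $\U^\pm,\U^0,\U^{\ge0}$ have their usual meaning. A \emph{module} is a finite-dimensional module of type $1$ with weights in $\Lambda$.

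The universal $R$-matrix has the form $R=q^{(\cdot,\cdot)}\sum_\beta\Theta_\beta$ with $\Theta_\beta\in\U^+_\beta\otimes\U^-_{-\beta}$; see \cite[\S8.3]{CP94}. It satisfies
\[
R\Delta(x)=\Delta^\op(x)R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},
\]
and so does $R_{21}^{-1}$. Define an algebra automorphism $\psi$ of $\U$ by
\[
\psi(E_i)=-q_i^{-1}F_{\tau i},\qquad\psi(F_i)=-q_iE_{\tau i},\qquad\psi(K_\mu)=K_{-\tau\mu}.
\]
Then $\Delta\psi=(\psi\otimes\psi)\Delta^\op$ and $(\psi\otimes\psi)R=R_{21}$. Put $J=(1\otimes\psi^{-1})R$. Both legs of $J$ lie in $\U^{\ge0}$, and
\begin{equation}\label{eq:J}
(\Delta\otimes1)J=J_{13}J_{23},\qquad(1\otimes\Delta)J=J_{12}J_{13}.
\end{equation}

Let $\cO$ be the Hopf algebra of matrix coefficients of modules. For an $\F$-algebra $\cC$, let $\cC\hot\U^{\otimes k}$ denote the convolution algebra $\Hom_\F(\cO^{\otimes k},\cC)$. An element $x\in\cC\hot\U$ is a family of matrices $x_V\in\cC\otimes\End V$ compatible with all module maps. On any finite set of modules it agrees with an element of $\cC\otimes\U$. The maps $\Delta,S,\epsilon,\psi$ extend to $\cC\hot\U$, acting trivially on $\cC$. We say that $x$ \emph{lies in} a subspace $Z\subset\U$ if $x_V$ belongs to the image of $\cC\otimes Z$ for every $V$. Subscripts $1,2,3$ refer to the legs in $\U$.

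\subsection{Parabolic subalgebras}
For $M\subset\I$, let $\U(P_M)$ be generated by $\U^{\ge0}$ and the $F_i$ with $i\in M$. Let $\U(L_M)$ be generated by $\U^0$ and the $E_i,F_i$ with $i\in M$. The function $\hgt_M(\sum n_i\alpha_i)=\sum_{i\notin M}n_i$ defines a grading on $\U$. The algebra $\U(P_M)$ lives in nonnegative degrees, and its part of degree zero is $\U(L_M)$. Taking the component of degree zero is a Hopf algebra map $\pi_M:\U(P_M)\to\U(L_M)$. We write $x^M=\pi_M(x)$ for $x$ lying in $\U(P_M)$.

The $R$-matrix of $\U(L_M)$ is $R^M=(\pi_M\otimes1)R$. Every simple $\U(L_M)$-module is a direct summand of a $\U$-module: if its highest weight is $\mu$, take the simple $\U$-module with extremal weight $\mu$. Hence the elements lying in $\U(L_M)$ are identified with the elements of $\cC\hot\U(L_M)$.

\subsection{Half twists}
Let $T_i$ be Lusztig's operator $T'_{i,1}$ \cite[5.2.1]{Lu93}. On a vector of weight $\mu$, with $n=\langle\alpha_i^\vee,\mu\rangle$, it acts as
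\[
\sum_{a-b+c=n}(-1)^bq_i^{b-ac}F_i^{(a)}E_i^{(b)}F_i^{(c)}.
\]
The $T_i$ satisfy the braid relations, so $T_w$ is defined for $w\in W$. Let $\gamma$ act on vectors of weight $\mu$ by $q^{(\mu,\mu)/2}$; it commutes with all $T_w$. The \emph{half twist} of $L_M$ is $t_M=\gamma T_{w_M}$. For $i\in M$, define $i^*\in M$ by $\alpha_{i^*}=-w_M\alpha_i$.

\begin{lemma}\label{lem:t}
\begin{itemize}
\item[(1)] $\Delta(t_M)=(t_M\otimes t_M)R^M=R^M_{21}(t_M\otimes t_M)$.
\item[(2)] Conjugation by $t_M$ preserves $\U^0$ and exchanges $\U^0E_i$ with $\U^0F_{i^*}$, for $i\in M$.
\item[(3)] $\psi(T_i)=T_{\tau i}$. In particular $\psi(t_M)=t_M$ if $\tau M=M$.
\end{itemize}
\end{lemma}

\begin{proof}
The first equality in (1) is the formula of Kirillov--Reshetikhin \cite{KR90} and Levendorskii--Soibelman \cite{LS90}. For this formula and for (2), with our coproduct, see \cite{KT09}. The half twist used there differs from ours by a group-like element acting by scalars on weight spaces, which affects neither statement. The central part of $\gamma$ accounts for the central part of $q^{(\cdot,\cdot)}$. The second equality in (1) follows from the first and $R^M\Delta(t_M)=\Delta^\op(t_M)R^M$.

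By the defining formulas, $\psi(T_i)$ acts on a vector of weight $\mu$ as $(-q_i)^{-n}T''_{\tau i,1}$, where $n=\langle\alpha_{\tau i}^\vee,\mu\rangle$. This equals $T'_{\tau i,1}$ by \cite[5.2.3]{Lu93}, which proves (3).
\end{proof}

\subsection{Quantum forms}\label{sec:forms}

\begin{definition}
A \emph{quantum form} over $\cC$ is an element $A\in\cC\hot\U$ such that
\begin{equation}\label{eq:form}
\epsilon(A)=1,\qquad\Delta(A)=A_1JA_2.
\end{equation}
It has \emph{type $I$} if it lies in $\U(P_I)$.
\end{definition}

A quantum form satisfies the reflection equation
\begin{equation}\label{eq:REuniv}
RA_1JA_2=A_2J_{21}A_1R.
\end{equation}
Applying the two antipode axioms to \eqref{eq:form} shows that $A$ has a left and a right inverse. Writing $J=\sum J'\otimes J''$, the first axiom gives
\begin{equation}\label{eq:inv}
A^{-1}=\sum S(J')S(A)J''.
\end{equation}
If $A$ has type $M$ and $\tau M=M$, applying $\pi_M\otimes\pi_M$ to \eqref{eq:form} shows that $A^M$ is a quantum form for $\U(L_M)$.

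Let $\cO(P_I)$ be the image of $\cO$ in $\U(P_I)^*$. Define an operator $\Xi$ on $\cO(P_I)^{\otimes2}$ by
\[
\Xi(f\otimes f')=\sum J(f_{(2)}\otimes f'_{(1)})\,f_{(1)}\otimes f'_{(2)}.
\]
By \eqref{eq:J} it is invertible, and its inverse is given by the same formula with $(S^{-1}\otimes1)J$ in place of $J$. Let $\cF_I$ be the vector space $\cO(P_I)$, with the new product obtained by applying $\Xi^{-1}$ and then the old product. This is a variant of Majid's transmutation \cite{Ma95}, and, up to conventions, an $\imath$Hopf algebra in the sense of \cite{CLPRW25}.

\begin{proposition}\label{prop:univ}
The algebra $\cF_I$ is associative. Algebra homomorphisms $\cF_I\to\cC$ are the same as quantum forms of type $I$ over $\cC$.
\end{proposition}

\begin{proof}
By construction, the quotient map $A:\cO\to\cF_I$ satisfies \eqref{eq:form}. By \eqref{eq:J}, both $(A_1J_{12}A_2)J_{13}J_{23}A_3$ and $A_1J_{12}J_{13}(A_2J_{23}A_3)$ equal $(\Delta\otimes1)\Delta(A)$. These are the two triple products of $\cF_I$, precomposed with one and the same operator. That operator is a composite of three copies of $\Xi$, hence invertible, and associativity follows. A unital linear map $\cO(P_I)\to\cC$ satisfies \eqref{eq:form} if and only if it is multiplicative for the new product on the image of $\Xi$. This proves the second claim.
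\end{proof}

\subsection{The braid groupoid}
Let $\cW$ be the groupoid whose objects are the $\tau$-stable subsets of $\I$. An arrow $I\to I'$ is an element $w\in W^\tau$ which maps $\{\alpha_i\mid i\in I'\}$ onto $\{\alpha_i\mid i\in I\}$. The composite of $w:I\to I'$ and $w':I'\to I''$ is $ww'$. The braid groupoid $\Br(\cW)$ is generated by the arrows of $\cW$, subject to those multiplication rules in which lengths add; cf.\ \cite{BH99,Pa97}.

For $\tau$-stable $I\subset M$, put $I^*=\{i^*\mid i\in I\}$. We call $w_Iw_M:I\to I^*$ a \emph{basic} arrow. The following is standard, and we include the short proof.

\begin{lemma}\label{lem:groupoid}
Every arrow $w:I\to I'$ is a product of basic arrows whose lengths add. Moreover $\ell(w)+\ell(w^{-1}w_Iw_\I)=\ell(w_Iw_\I)$.
\end{lemma}

\begin{proof}
Let $N(w)$ be the set of positive roots made negative by $w^{-1}$. Recall that $N(x)\subset N(w)$ implies $\ell(x)+\ell(x^{-1}w)=\ell(w)$. The set $N(w_Iw_M)$ consists of the positive roots of $L_M$ which are not roots of $L_I$. In particular $N(w)\subset N(w_Iw_\I)$, which gives the second claim.

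If $w\ne1$, choose $\alpha_i\in N(w)$, and let $M$ be the union of $I$ and the $\tau$-orbit of $i$. Then $\hgt_{I'}(w^{-1}\alpha_j)$ is zero for $j\in I$ and negative for $j\in M\setminus I$. Hence $N(w_Iw_M)\subset N(w)$, and the first claim follows by induction on $\ell(w)$.
\end{proof}

\section{Braid groupoid symmetries and their integrality}\label{sec:general}

In this section we prove the main identity and derive Theorems~\ref{thm:2} and~\ref{thm:3} from it.

\subsection{A gauge identity}\label{sec:gauge}
Let $\U'$ be a quantum group with an automorphism $\psi$, as in Section~\ref{sec:qg}. It will later be a Levi subalgebra or a factor of one. Denote its $R$-matrix by $\sr$ and the half twist of its whole Dynkin diagram by $t$. Put
\[
\sj=(1\otimes\psi^{-1})\sr,\qquad\sjb=(\psi\otimes1)\sr=(\psi\otimes\psi)\sj=(1\otimes\psi^{-1})\sr_{21}.
\]
By Lemma~\ref{lem:t},
\begin{equation}\label{eq:tt}
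\Delta(t)=\sr_{21}t_1t_2=t_1t_2\sr,\qquad(1\otimes\psi^{-1})\Delta(t)=\sjb\,t_1t_2=t_1t_2\,\sj.
\end{equation}
Let $a$ be a quantum form for $\U'$ over $\cC$, and put $\bar a=\psi(a)$. Then
\begin{equation}\label{eq:abar}
\Delta(\bar a)=\bar a_2\,\sjb_{21}\bar a_1,\qquad\Delta(\bar a)\,\sr_{21}=\sr_{21}\Delta^\op(\bar a)=\sr_{21}\bar a_1\sjb\,\bar a_2.
\end{equation}

Let $V,V'$ be $\U'$-modules. We call $X\in\cC\otimes\End V$ \emph{$a$-covariant} if
\begin{equation}\label{eq:cov}
\sr\,a_1\sj\,X_2=X_2\,\sj_{21}a_1\sr\quad\text{on }Z\otimes V,\text{ for every $\U'$-module }Z.
\end{equation}
Write $X=aY$. By \eqref{eq:REuniv} for $a$, condition \eqref{eq:cov} is equivalent to each of
\begin{equation}\label{eq:cov2}
[\,\sj_{21}a_1\sr,\,Y_2]=0,\qquad[\,\sr_{21}\bar a_1\sjb,\,Y_2]=0,\qquad[\,\sr\,a_1\sj,\,(Xa^{-1})_2]=0.
\end{equation}
Here the second equation is the image of the first under $\psi\otimes1$. We call $Q\in\End(V\otimes V')$ \emph{admissible} if
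\[
Q\cdot(1\otimes\psi^{-1})\Delta(x)=(1\otimes\psi^{-1})\Delta^\op(x)\cdot Q\qquad(x\in\U').
\]

\begin{proposition}\label{prop:gauge}
Let $X$ and $X'$ be $a$-covariant matrices on $V$ and $V'$, and let $Q$ be admissible. Put $g=at$ and $X^\sharp=g^{-1}X\psi(g)$, and define $X'^\sharp$ likewise. Then
\begin{equation}\label{eq:gauge}
X^\sharp_1\,Q\,X'^\sharp_2=\Delta(g)^{-1}\,X_1QX'_2\,\Delta(\psi(g)).
\end{equation}
\end{proposition}

\begin{proof}
Write $X=aY$, $X'=aY'$ and $Q=\sj H$. Since $\sj$ is admissible, $H$ commutes with $(1\otimes\psi^{-1})\Delta(x)$ for all $x\in\U'$, hence for all $x\in\cC\hot\U'$. For $x=\bar a$ this element is $a_2\sr_{21}\bar a_1$, by \eqref{eq:abar}. Therefore
\[
a_2^{-1}Ha_2=\sr_{21}\bar a_1H\bar a_1^{-1}\sr_{21}^{-1}.
\]
The first equation of \eqref{eq:cov2}, with the legs exchanged, gives
\[
a_2^{-1}\sj^{-1}Y_1\sj\,a_2=\sr_{21}Y_1\sr_{21}^{-1}.
\]
Since $\Delta(a)^{-1}=a_2^{-1}\sj^{-1}a_1^{-1}$, these two formulas yield
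\begin{align*}
\Delta(a)^{-1}X_1QX'_2&=(a_2^{-1}\sj^{-1}Y_1\sj\,a_2)(a_2^{-1}Ha_2)Y'_2\\
&=\sr_{21}Y_1\bar a_1H\bar a_1^{-1}\sr_{21}^{-1}Y'_2.
\end{align*}
Multiply on the right by $\Delta(\bar a)\sr_{21}=(\sr_{21}\bar a_1\sjb)\bar a_2$. The factor in parentheses commutes with $Y'_2$ by \eqref{eq:cov2}. Hence
\[
\sr_{21}^{-1}\Delta(a)^{-1}\,X_1QX'_2\,\Delta(\bar a)\sr_{21}=(Y\bar a)_1\,H\sjb\,(Y'\bar a)_2.
\]
Now multiply by $(t_1t_2)^{-1}$ on the left and by $t_1t_2$ on the right. By \eqref{eq:tt} and $\psi(g)=\bar at$, the left side becomes the right side of \eqref{eq:gauge}. Since $X^\sharp=t^{-1}Y\bar at$, the right side becomes
\[
X^\sharp_1\,(t_1t_2)^{-1}H\sjb\,t_1t_2\,X'^\sharp_2.
\]
Finally, $H$ commutes with $(1\otimes\psi^{-1})\Delta(t)$. By \eqref{eq:tt} we get $H\sjb\,t_1t_2=t_1t_2\,\sj H=t_1t_2Q$, as required.
\end{proof}

We also need the inverse transformation. Put $\theta(x)=t\psi^{-1}(x)t^{-1}$.

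\begin{lemma}\label{lem:flat}
The element $b=\theta(a)$ is a quantum form. Put $h=bt=t\psi^{-1}(a)$ and $X^\flat=hX\psi(h)^{-1}$. Under the hypotheses of Proposition~\ref{prop:gauge},
\begin{equation}\label{eq:gaugeflat}
X^\flat_1\,Q\,X'^\flat_2=\Delta(h)\,X_1QX'_2\,\Delta(\psi(h))^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:tt}, we have $\Delta\theta=(\theta\otimes\theta)\Delta$ and $(\theta\otimes\theta)\sr=\sr$. As $\theta$ commutes with $\psi$, also $(\theta\otimes\theta)\sj=\sj$. So $b$ is a quantum form. Next,
\[
b^{-1}X^\flat=t(Xa^{-1})t^{-1},\qquad\sr_{21}\psi(b)_1\sjb=t_1t_2(\sr\,a_1\sj)(t_1t_2)^{-1}.
\]
Thus the third equation of \eqref{eq:cov2} for $(a,X)$ implies the second for $(b,X^\flat)$. Hence $X^\flat$ and $X'^\flat$ are $b$-covariant. Proposition~\ref{prop:gauge}, applied to them and to $b$, is \eqref{eq:gaugeflat}.
\end{proof}

\subsection{Half twist symmetries}

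\begin{lemma}\label{lem:type}
Let $I\subset M$ be $\tau$-stable. If $A$ is a quantum form of type $M$ and $A^M$ lies in $\U(P_I)$, then $A$ has type $I$.
\end{lemma}

\begin{proof}
Define $\Pi(x)=\sum S(\pi_M(x_{(1)}))x_{(2)}$ for $x\in\U(P_M)$. The action of $\Pi(x)$ on $V$ depends only on the action of $x$ on $V^*\otimes V$, so $\Pi(A)$ is defined. We have $\Pi(lx)=\epsilon(l)\Pi(x)$ for $l\in\U(L_M)$, and $\U(P_M)=\U(L_M)\U^{\ge0}$. Hence the image of $\Pi$ is contained in $\U^{\ge0}$.

On the other hand, $(\pi_M\otimes1)\Delta(A)=A^M_1\sj\,A_2$, where $\sj$ refers to $\U(L_M)$. Formula \eqref{eq:inv} for $A^M$ then gives $\Pi(A)=(A^M)^{-1}A$. So $A=A^M\Pi(A)$ lies in $\U(P_I)$.
\end{proof}

For invertible $g\in\cC\hot\U$, write $A\cdot g=g^{-1}A\psi(g)$. This is a right action.

\begin{proposition}\label{prop:half}
Let $I\subset M$ be $\tau$-stable. The map $\Phi_M:A\mapsto A\cdot(A^Mt_M)$ is a bijection from quantum forms of type $I$ to quantum forms of type $I^*$, natural in $\cC$. Its inverse is $A\mapsto A\cdot(t_M\psi^{-1}(A^M))^{-1}$.
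\end{proposition}

\begin{proof}
We use Section~\ref{sec:gauge} with $\U'=\U(L_M)$ and $a=A^M$. In the first leg, every factor of \eqref{eq:REuniv} has nonnegative degree for $\hgt_M$. Taking the component of degree zero there shows that each $A_V$ is $a$-covariant. The operator $J$ is admissible. So \eqref{eq:gauge} and \eqref{eq:gaugeflat} show that $A^\sharp=\Phi_M(A)$ and $A^\flat$ are quantum forms.

Since $g$ and $h$ lie in $\U(L_M)$, both forms have type $M$, and
\begin{equation}\label{eq:levi}
(A^\sharp)^M=\theta^{-1}(a),\qquad(A^\flat)^M=\theta(a).
\end{equation}
Hence the element $h$ attached to $A^\sharp$ is the element $g$ attached to $A$, and the element $g$ attached to $A^\flat$ is the element $h$ attached to $A$. Thus $\sharp$ and $\flat$ are mutually inverse. By Lemma~\ref{lem:t}(2), $\theta^{\pm1}$ exchanges $\U(P_I)\cap\U(L_M)$ with $\U(P_{I^*})\cap\U(L_M)$. The claim about types follows from \eqref{eq:levi} and Lemma~\ref{lem:type}.
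\end{proof}

\subsection{Braid relations}
For a basic arrow $\nu=w_Iw_M$, put $\sigma_\nu=\Phi_{I^*}^{-1}\circ\Phi_M$. It is a bijection from forms of type $I$ to forms of type $I^*$. By \eqref{eq:levi}, we have $\Phi_M(A)^{I^*}=t_M^{-1}\psi(A^I)t_M$. Moreover $t_Mt_{I^*}^{-1}=T_\nu$, because $w_M=\nu w_{I^*}$ with lengths adding. Therefore
\begin{equation}\label{eq:sigma}
\sigma_\nu(A)=A\cdot\big(A^Mt_M\,(t_{I^*}t_M^{-1}A^It_M)^{-1}\big)=A\cdot\big(A^M(A^I)^{-1}T_\nu\big).
\end{equation}

\begin{theorem}\label{thm:braid}
There is a unique family of algebra isomorphisms $\TT_w:\cF_{I'}\to\cF_I$, indexed by the arrows $w:I\to I'$ of $\cW$, with the following properties.
\begin{itemize}
\item[(1)] For a basic arrow $\nu$, the map $\TT_\nu$ sends the universal form of $\cF_{I'}$ to $\sigma_\nu(A)$, where $A$ is the universal form of $\cF_I$.
\item[(2)] $\TT_{ww'}=\TT_w\TT_{w'}$ whenever $\ell(ww')=\ell(w)+\ell(w')$.
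\end{itemize}
\end{theorem}

\begin{proof}
Let $w=\nu_1\cdots\nu_k$ with lengths adding, where $\nu_p=w_{I_{p-1}}w_{M_p}:I_{p-1}\to I_p$ is basic and $I_0=I$. By Proposition~\ref{prop:univ} and Lemma~\ref{lem:groupoid}, it suffices to show that $\sigma=\sigma_{\nu_k}\circ\dots\circ\sigma_{\nu_1}$ depends only on $w$. We may append a fixed factorization of $w^{-1}w_Iw_\I$, since the maps $\sigma_\nu$ are bijective. So we may assume that $w=w_Iw_\I$.

Put $u_p=\nu_1\cdots\nu_{p-1}$. By \eqref{eq:sigma}, we have $\sigma(A)=A\cdot(yT_w)$ with
\[
y=(T_{u_1}y_1T_{u_1}^{-1})\cdots(T_{u_k}y_kT_{u_k}^{-1}).
\]
Here $y_p$ lies in $\U(P_{I_{p-1}})\cap\U(L_{M_p})$ and $y_p^{I_{p-1}}=1$. So every weight of $y_p-1$ has the form $\sum_{i\in M_p}n_i\alpha_i$, where the $n_i$ with $i\notin I_{p-1}$ are nonnegative and not all zero.

For $i\in I_{p-1}$ we have $\hgt_I(u_p\alpha_i)=0$. For $i\in M_p\setminus I_{p-1}$ we have $\nu_p^{-1}\alpha_i<0$, hence $u_p\alpha_i>0$ because lengths add. This root is not a root of $L_I$, so $\hgt_I(u_p\alpha_i)>0$. It follows that $y-1$ has positive degree for $\hgt_I$. Consequently $\psi(y)^{-1}$ has nonpositive degree.

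Since $\sigma(A)$ has type $I'$ and $\hgt_I\circ\,w=-\hgt_{I'}$, the element $y^{-1}A\psi(y)=T_w\sigma(A)T_w^{-1}$ has nonpositive degree for $\hgt_I$. Hence $y^{-1}A$ has nonpositive degree. It also has nonnegative degree, and its component of degree zero is $A^I$. Therefore $y=A(A^I)^{-1}$, which does not depend on the factorization.
\end{proof}

\subsection{Integrality and semi-classical limits}
We obtain Poisson isomorphisms by specializing an invariant integral form. This method is due to De Concini--Procesi \cite{DCP93} for quantum groups, and was carried out for $\imath$quantum groups by Song--Zhang \cite{SZ25}.

Let $\A=\Z[q^{\pm1/D}]$. Let $\cO_\A\subset\cO$ consist of the functions taking values in $\A$ on Lusztig's integral form of the modified quantum group. By \cite[29.5]{Lu93} and \cite{Lu09}, it is an $\A$-form of the Hopf algebra $\cO$, and its specialization at $q^{1/D}=1$ over $\C$ is $\C[G]$. Let $\cF_{I,\A}$ be the image of $\cO_\A$ in $\cF_I$.

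The product formula for $R$ shows that $J$ and $(S^{-1}\otimes1)J$ take values in $\A$ on $\cO_\A^{\otimes2}$, and that both specialize to $1$. Hence $\cF_{I,\A}$ is a torsion-free $\A$-algebra whose specialization is a commutative quotient of $\C[G]$. The specialization carries the Poisson bracket induced by $(ff'-f'f)/(q-1)$. Write $R=1+(q-1)\varrho+\cdots$ and $J=1+(q-1)\varrho^\psi+\cdots$.

\begin{theorem}\label{thm:int}
\begin{itemize}
\item[(1)] $\TT_w(\cF_{I',\A})=\cF_{I,\A}$ for every arrow $w:I\to I'$.
\item[(2)] $\C\otimes_\A\cF_{I,\A}=\C[P_I]$, with the Poisson bracket
\[
\{A_1,A_2\}=A_1A_2\varrho-\varrho A_1A_2+A_2\varrho^\psi_{21}A_1-A_1\varrho^\psi A_2.
\]
\item[(3)] The groupoid $\Br(\cW)$ acts on the varieties $P_I$ by Poisson isomorphisms. The basic arrow $\nu=w_Iw_M$ acts by $p\mapsto\dot\nu^{-1}y^{-1}p\,\psi(y)\dot\nu$, where $y=p^M(p^I)^{-1}$ and $\dot\nu\in G$ is the specialization of $T_\nu$.
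\end{itemize}
\end{theorem}

\begin{proof}
(1) Call $x\in\cF_I\hot\U$ integral if $x(\cO_\A)\subset\cF_{I,\A}$. Integral elements form a ring containing $t_M^{\pm1}$. This ring is stable under $S$, under $\psi^{\pm1}$, and under taking weight components. If a quantum form $A$ of type $M$ is integral, so is $A^M$, and so is $(A^M)^{-1}$ by \eqref{eq:inv}. Hence $\Phi_M^{\pm1}$ preserves integrality. The universal forms are integral, so both $\TT_w$ and $\TT_w^{-1}$ preserve the integral forms.

(2) Consider the kernel of $\C[G]\to\C\otimes_\A\cF_{I,\A}$. Its elements vanish on the enveloping algebra of $\operatorname{Lie}P_I$, hence on $P_I$. It contains all matrix coefficients of simple modules which have negative degree for $\hgt_I$. These coefficients cut out the stabilizer of the $\hgt_I$-filtrations. That stabilizer is a group scheme in characteristic zero, hence reduced, and it equals $P_I$. The formula for the bracket is the first order term of \eqref{eq:REuniv}.

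(3) This follows from (1), (2) and \eqref{eq:sigma}.
\end{proof}

\section{Braid group symmetries on block triangular forms}\label{sec:A}

In this section $G=GL_N$, $\Lambda=\Z^N$ with the standard form, $\tau=1$ and $D=2$. The matrix \eqref{eq:Bk} involves a twist of a single block, and $\cY_\mm$ involves a spectral parameter. For both reasons we apply Proposition~\ref{prop:gauge} directly.

\subsection{Solutions of the reflection equation}
Let $V$ be the vector representation, with basis $v_1,\dots,v_N$ and $E_i=e_{i,i+1}$, $F_i=e_{i+1,i}$. We have $\psi^2=1$ and $J=J_{21}$. A check on generators shows that
\begin{equation}\label{eq:transp}
\psi(S(x))_V=(x_V)^t\qquad(x\in\U).
\end{equation}
On $V\otimes V$, the elements $R$ and $R_{21}^{-1}$ act as $R^+$ and $R^-$. Put $J^\pm=(R^\pm)^{t_1}$. Since $1\otimes S^{-1}$ inverts a universal $R$-matrix, \eqref{eq:transp} shows that $J$ acts as $J^-$, and that $(1\otimes\psi)(R_{21}^{-1})$ acts as $J^+$. In particular $J^\pm$ are admissible for $\U$. They are also invariant under the flip $P$.

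Equation \eqref{eq:RE} says that $\bA_1J^-\bA_2$ commutes with $PR^-=(PR^+)^{-1}$. So the two outer factors $R^-$ in \eqref{eq:RE} may be replaced by $R^+$. The coefficient of $u^1$ in \eqref{eq:REaff} gives
\begin{equation}\label{eq:mixed}
R^+\bA_1J^-\cG_2(v)=\cG_2(v)J^-\bA_1R^+.
\end{equation}
Its constant term in $v$ gives a homomorphism $\cB_\mm\to\cY_\mm$. We use it to view matrices over $\cB_\mm$ as matrices over $\cY_\mm$.

\begin{lemma}\label{lem:extend}
Every invertible solution $a\in\cC\otimes\End V$ of \eqref{eq:RE} extends uniquely to a quantum form. The entries of this form lie in the subalgebra generated by the entries of $a$ and the inverse of one polynomial in them.
\end{lemma}

\begin{proof}
Define $a^{(p)}$ on $V^{\otimes p}$ by $a^{(1)}=a$ and $a^{(p+p')}=a^{(p)}_1Ja^{(p')}_2$. This is consistent by \eqref{eq:J}. The matrix $a^{(2)}$ commutes with $PR^+$, and $J$ commutes with module maps in each leg. Hence $a^{(p)}$ commutes with the action of the Hecke algebra, whose image is $\End_\U(V^{\otimes p})$ by \cite{Ji86}. We thus obtain an algebra homomorphism to $\cC$ from the subalgebra of $\cF_\I$ spanned by the coefficients of the $V^{\otimes p}$. Its image is generated by the entries of $a$.

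The matrix $a^{(N)}$ is invertible, and the determinant module is a direct summand of $V^{\otimes N}$. So the quantum determinant $\det\in\cO$ has invertible image. The element $J$ acts by a scalar on the tensor product of a power of the determinant module with any simple module. Hence $\det$ is central in $\cF_\I$, and $\cF_\I$ is the localization of the above subalgebra at $\det$. The homomorphism therefore extends uniquely to $\cF_\I$.
\end{proof}

We denote the extension again by $a$, and call its value on $\det$ the \emph{quantum determinant} of $a$. It is a normalization of the Sklyanin determinant.

An \emph{interval} $\Sigma\subset\{1,\dots,N\}$ is a union of consecutive blocks. Let $\U_\Sigma=\U_q(\mathfrak{gl}_\Sigma)\subset\U$. As a $\U_\Sigma$-module, $V$ is the sum of the vector representation $V_\Sigma$ and trivial modules.

\begin{lemma}\label{lem:cov}
Let $a$ be the principal submatrix of $\bA$ on an interval $\Sigma$. Then $a$ extends to a quantum form for $\U_\Sigma$. The matrix $\cG(v)$ is $a$-covariant, and so are all matrices $A_{V'}$ of the quantum form $A$ extending $\bA$. The quantum determinant of $a$ is central in $\cB_\mm$ and in $\cY_\mm$.
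\end{lemma}

\begin{proof}
Let $X$ be $A_{V'}$, or $\cG(v)$ with $V'=V$. By \eqref{eq:REuniv} and \eqref{eq:mixed}, we have $R\bA_1JX_2=X_2J\bA_1R$ on $V\otimes V'$. Every factor is block upper triangular in the first leg, so we may pass to the $\Sigma\times\Sigma$ submatrices in that leg. This turns $R$ and $J$ into the elements $\sr$ and $\sj$ of $\U_\Sigma$, and gives \eqref{eq:cov} for $Z=V_\Sigma$.

For $X=\bA$ we may now pass to the submatrices in the second leg as well. So $a$ is an invertible solution of the reflection equation, and Lemma~\ref{lem:extend} applies.

Put $\kappa=\sj_{21}a_1\sr$; cf.\ the tensor $K$-matrix of \cite{Ko20}. By \eqref{eq:J} and $\sr_{13}\sj_{12}\sj_{32}=\sj_{32}\sj_{12}\sr_{13}$, we have
\[
(\Delta\otimes1)\kappa=\sj_{31}\sj_{32}\,a_1\sj_{12}a_2\,\sr_{13}\sr_{23}=\kappa_{13}\,\sj_{12}\,\kappa_{23}.
\]
Thus $\kappa$ is a quantum form for $\U_\Sigma$ over $\cC\otimes\End V'$. We have shown that $a^{-1}X$ commutes with its entries on $V_\Sigma$. By Lemma~\ref{lem:extend}, it commutes with all its entries. So $X$ is $a$-covariant by \eqref{eq:cov2}.

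When $Z$ is the determinant module, we have $\sr\,\sj=1=\sj_{21}\sr$ on $Z\otimes V'$. Then \eqref{eq:cov} says that the quantum determinant commutes with the entries of $X$.
\end{proof}

\subsection{Hermitian conjugation}
The conjugation \eqref{eq:star} appears, up to normalization, in \cite{CM13,BCT26}. We need the following description of it.

\begin{lemma}\label{lem:dagger}
For a quantum form $A$, let $A_V^\ddagger$ be the transpose of the matrix obtained from $A_V$ by the linear substitution \eqref{eq:star}. Then $\psi(A)_V^{-1}=A_V^\ddagger$. Moreover, \eqref{eq:star} defines an anti-involution $*$ of $\cB_\mm$ inverting $q^{1/2}$.
\end{lemma}

\begin{proof}
Apply $\psi$ to \eqref{eq:inv}, and use \eqref{eq:transp} and $(1\otimes\psi)J=R$. We get
\[
\psi(A)_V^{-1}=\sum_{i,j}q^{\delta_{ij}}e_{ii}A_V^te_{jj}+(q-q^{-1})\sum_{i<j}e_{ji}A_V^te_{ji}=A_V^\ddagger.
\]
Put $x=\psi(A)^{-1}$. By \eqref{eq:abar}, $\Delta(x)$ acts on $V\otimes V$ as $x_1J^+x_2$. Hence
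\[
R^-\bA_1^\ddagger J^+\bA_2^\ddagger=\bA_2^\ddagger J^+\bA_1^\ddagger R^-.
\]
Since $(R^+)^\dagger=R^-$ and $(J^-)^\dagger=J^+$, this is the formal conjugate of the defining relation $R^+\bA_1J^-\bA_2=\bA_2J^-\bA_1R^+$. The matrix $\bA^\ddagger$ is block lower triangular. Its diagonal blocks are invertible, by the first claim applied to the $\bA_{kk}$. So $*$ is well defined, and $*^2=1$ is immediate from \eqref{eq:star}.
\end{proof}

\subsection{Half twists of intervals}
The operator $T_i$ sends $v_i\mapsto v_{i+1}$ and $v_{i+1}\mapsto-qv_i$. So the half twist of $GL_d$ acts on the vector representation by the matrix $t_{(d)}$ with
\begin{equation}\label{eq:td}
t_{(d)}v_i=q^{1/2}(-q)^{i-1}v_{d+1-i},\qquad t_{(d)}^\dagger=t_{(d)}^{-1},\qquad t_{(d)}^2=(-1)^{d-1}q^d.
\end{equation}
For an interval $\Sigma$, let $\mm^\Sigma$ be obtained from $\mm$ by reversing the order of the blocks in $\Sigma$. Matrices on $V_\Sigma$ are extended to $V$ by the identity. We say that a homomorphism \emph{has matrix $B$} if it sends $\bA\mapsto B\bA B^\dagger$ and, in the affine case, $\cG(u)\mapsto B\cG(u)B^\dagger$.

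\begin{proposition}\label{prop:interval}
Let $a$ be the principal submatrix of $\bA$ on $\Sigma$, and let $t=t_{(|\Sigma|)}$. There are isomorphisms $\phi_\Sigma:\cB_{\mm^\Sigma}\to\cB_\mm$ and $\phi_\Sigma:\cY_{\mm^\Sigma}\to\cY_\mm$ with matrix $t(a^\dagger)^{-1}$. Their inverses have matrix $t^{-1}a^{-1}$. The isomorphism $\cB_{\mm^\Sigma}\to\cB_\mm$ commutes with $*$.
\end{proposition}

\begin{proof}
We use Section~\ref{sec:gauge} with $\U'=\U_\Sigma$. By Lemma~\ref{lem:dagger} and \eqref{eq:td}, on $V$ we have
\[
h=t(a^\dagger)^{-1},\qquad\psi(h)^{-1}=h^\dagger,\qquad g^{-1}=t^{-1}a^{-1},\qquad\psi(g)=(g^{-1})^\dagger.
\]
So the two proposed maps send $\cG(u)$ to $\cG(u)^\flat$ and to $\cG(u)^\sharp$.

Put $Q=R(u^{-1},v)^{t_1}=u^{-1}J^+-vJ^-$. By Lemma~\ref{lem:cov}, the identity \eqref{eq:gaugeflat} and its flip give
\begin{align*}
\cG_1(u)^\flat Q\,\cG_2(v)^\flat&=\Delta(h)\,\cG_1(u)Q\,\cG_2(v)\,\Delta(\psi(h))^{-1},\\
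\cG_2(v)^\flat Q\,\cG_1(u)^\flat&=\Delta^\op(h)\,\cG_2(v)Q\,\cG_1(u)\,\Delta^\op(\psi(h))^{-1}.
\end{align*}
Since $R(u,v)$ intertwines $\Delta$ with $\Delta^\op$, the series $\cG(u)^\flat$ satisfies \eqref{eq:REaff}. In the same way $\bA^\flat$ satisfies \eqref{eq:RE}. The same holds for $\sharp$, by \eqref{eq:gauge}.

The $\Sigma\times\Sigma$ submatrices of $\bA^\flat$ and $\bA^\sharp$ are $t^{\pm1}(a^\dagger)^{-1}t^{\mp1}$. They are block upper triangular for the reversed blocks, with invertible diagonal blocks, because $a^\dagger$ is block lower triangular with invertible diagonal blocks and $t$ is antidiagonal. The other diagonal blocks are unchanged, and the other blocks below the diagonal remain zero. So both homomorphisms exist. By uniqueness in Lemma~\ref{lem:extend}, they send the quantum form $a$ to $\theta(a)$ and $\theta^{-1}(a)$. They are therefore mutually inverse, as in the proof of Proposition~\ref{prop:half}.

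Let $A$ be the quantum form extending $\bA$. By Lemma~\ref{lem:cov} and \eqref{eq:gaugeflat}, $A^\flat$ is a quantum form, and it extends $\phi_\Sigma(\bA)$. Since $\psi^2=1$, Lemma~\ref{lem:dagger} gives
\[
\phi_\Sigma(\bA^\dagger)=\psi(A^\flat)_V^{-1}=\big(h\,\psi(A)^{-1}\psi(h)^{-1}\big)_V=h\bA^\dagger h^\dagger=\phi_\Sigma(\bA)^\dagger.
\]
So $\phi_\Sigma$ commutes with $*$.
\end{proof}

The last assertion gives a rule for composition. Suppose that $\phi$ and $\phi'$ have matrices $B$ and $B'$, and that $\phi$ commutes with $*$. Then
\begin{equation}\label{eq:compose}
\phi\phi'\text{ has matrix }\phi(B')B.
\end{equation}
If $B'$ is an expression in the blocks of $\bA$ and $\bA^\dagger$, then $\phi(B')$ is the same expression in the blocks of $B\bA B^\dagger$ and its conjugate.

\subsection{The braid group action}

\begin{theorem}\label{thm:finite}
For $1\le k<n$ there are isomorphisms $\beta_k:\cB_{s_k\mm}\to\cB_\mm$ and $\beta_k:\cY_{s_k\mm}\to\cY_\mm$ with the matrix $B_k$ of \eqref{eq:Bk}. They satisfy
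\[
\beta_k\beta_{k+1}\beta_k=\beta_{k+1}\beta_k\beta_{k+1},\qquad\beta_k\beta_l=\beta_l\beta_k\quad(|k-l|>1).
\]
The map $\beta_k$ exchanges the $k$th and $(k+1)$st diagonal blocks of $\bA$ and fixes the others.
\end{theorem}

\begin{proof}
We first construct $\beta_k$. Let $\Sigma$ consist of the blocks $k$ and $k+1$, of sizes $m$ and $m'$. Write
\[
a=\begin{pmatrix}x&z\\0&x'\end{pmatrix},\qquad(a^\dagger)^{-1}=\begin{pmatrix}\bar x&0\\-\bar x'z^\dagger\bar x&\bar x'\end{pmatrix},
\]
where $\bar x=(x^\dagger)^{-1}$ and $\bar x'=(x'^\dagger)^{-1}$. Put $t=t_{(m+m')}$. After $\phi_\Sigma$, the block diagonal part on $\Sigma$ is $t(\bar x\oplus\bar x')t^{-1}$. Compose $\phi_\Sigma$ with the inverse half twists of the two new blocks. By \eqref{eq:compose} and \eqref{eq:td}, the result has matrix
\begin{align*}
(t_{(m')}\oplus t_{(m)})^{-1}\,t\,(x^\dagger\oplus x'^\dagger)\,(a^\dagger)^{-1}
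&=\begin{pmatrix}0&(-q)^m\\1&0\end{pmatrix}\begin{pmatrix}1&0\\-z^\dagger\bar x&1\end{pmatrix}\\
&=\begin{pmatrix}-(-q)^mz^\dagger\bar x&(-q)^m\\1&0\end{pmatrix}.
\end{align*}
The second diagonal block is now $x$. The square of the half twist of this block has matrix
\[
(t_{(m)}\cdot t_{(m)}xt_{(m)}^{-1})(t_{(m)}\bar x)=(-1)^{m-1}q^mx\bar x.
\]
Composing with it, we obtain on $\Sigma$ the matrix \eqref{eq:Bk} multiplied by $(-1)^{m-1}$. Conjugation by a diagonal matrix of signs preserves \eqref{eq:RE} and \eqref{eq:REaff} and commutes with $*$, so the sign can be removed. Hence $\beta_k$ exists and commutes with $*$.

The relations are proved as for mutations of semiorthogonal bases; cf.\ \cite{Bo04}. For matrices $e,f$ over $\cB_\mm$ with $N$ columns, put $\langle e,f\rangle=e\bA f^\dagger$, and let $|e|$ be the number of rows of $e$. Let $e_1,\dots,e_n$ be the block rows of the matrix of a product of the $\beta_k$. Then $\langle e_k,e_l\rangle=0$ for $k>l$, and each $\langle e_k,e_k\rangle$ is invertible. By \eqref{eq:compose}, multiplying the product by $\beta_k$ on the right replaces the pair $(e,f)=(e_k,e_{k+1})$ by $(L_ef,Ce)$, where
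\[
L_ef=q^{|e|}\big(\langle e,f\rangle^\dagger(\langle e,e\rangle^\dagger)^{-1}e-f\big),\qquad Ce=q^{|e|}\langle e,e\rangle(\langle e,e\rangle^\dagger)^{-1}e.
\]
The relation for $|k-l|>1$ follows at once.

For an invertible square matrix $c$ we have $L_{ce}f=L_ef$ and $L_e(cf)=cL_ef$. We also have $\langle e,L_ef\rangle=0$ and $\langle Ce,Ce\rangle=\langle e,e\rangle$. Since $\langle f,e\rangle=0$, we get $\langle L_ef,L_ef\rangle=\langle f,f\rangle$. This proves the claim on diagonal blocks, and shows that $CL_ef=L_eCf$.

The two sides of the remaining relation thus turn three consecutive block rows $(e,f,f')$ into
\[
(L_{L_ef}L_ef',\ CL_ef,\ C^2e)\qquad\text{and}\qquad(L_eL_ff',\ L_eCf,\ C^2e).
\]
The last two entries agree, and their rows span the same left module $E$ as the rows of $e$ and $f$. Each first entry $r$ is congruent to $q^{|e|+|f|}f'$ modulo $E$, and satisfies $\langle e,r\rangle=\langle f,r\rangle=0$. These conditions determine $r$, because the Gram matrix of $(e,f)$ is invertible. So the two products have the same matrix. They therefore agree both on $\bA$ and on $\cG(u)$.
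\end{proof}

\subsection{The affine braid group action}
Put $\omega(u)=u^{-1}e_{N1}+\sum_{i>1}e_{i-1,i}$, so that $\omega(u)^N=u^{-1}$. Let $\Omega(u)=\omega(u)^{m_1}$.

\begin{theorem}\label{thm:affine}
Let $n\ge2$.
\begin{itemize}
\item[(1)] The assignment $\cG(u)\mapsto\Omega(u)\cG(u)\Omega(u)^{-1}$ defines an isomorphism $\rho:\cY_{(m_2,\dots,m_n,m_1)}\to\cY_\mm$, and $\rho^n=1$.
\item[(2)] Put $\beta_n=\rho\beta_{n-1}\rho^{-1}$. Then $\rho\beta_k=\beta_{k+1}\rho$ for all $k\in\Z/n\Z$. For $n\ge3$, the maps $\beta_1,\dots,\beta_n$ satisfy the braid relations of affine type $A_{n-1}$.
\item[(3)] If $\mm=(m,\dots,m)$, these automorphisms descend to the quotient of $\cY_\mm$ in which all diagonal blocks have quantum determinant $c$, for any $c\in\F^\times$. The same holds for $\beta_1,\dots,\beta_{n-1}$ and $\cB_\mm$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) The off-diagonal parts of $R(u,v)$ and $R(u^{-1},v)^{t_1}$ are $(q-q^{-1})$ times
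\[
u\sum_{i<j}e_{ij}\otimes e_{ji}+v\sum_{i>j}e_{ij}\otimes e_{ji}\qquad\text{and}\qquad v\sum_{i<j}e_{ij}\otimes e_{ij}+u^{-1}\sum_{i>j}e_{ij}\otimes e_{ij}.
\]
Both commute with $\omega(u)\otimes\omega(v)$, and so do the diagonal parts. Hence \eqref{eq:REaff} is preserved.

Conjugation by $\Omega(u)$ moves the first block row and column to the last place. Off the diagonal, it multiplies that row by $u^{-1}$ and that column by $u$. Since $\bA_{k1}=0$ for $k>1$, the result is a series in $u^{-1}$. Its constant term is block upper triangular, with the diagonal blocks of $\bA$ in cyclically shifted order. So $\rho$ is a homomorphism. As $\omega(u)^N$ is a scalar, we have $\rho^n=1$.

(2) For $1\le k\le n-2$ we have $\rho(B_k)=\Omega B_{k+1}\Omega^{-1}$ and $\rho(B_k^\dagger)=\Omega B_{k+1}^\dagger\Omega^{-1}$. Hence $\rho\beta_k=\beta_{k+1}\rho$. For $k=n-1$ this is the definition of $\beta_n$, and for $k=n$ it follows from $\rho^n=1$. Every affine braid relation is conjugate under a power of $\rho$ to a relation in Theorem~\ref{thm:finite}.

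(3) The maps $\beta_k$ and $\rho$ permute the diagonal blocks. So they permute the quantum determinants of these blocks, which are central by Lemma~\ref{lem:cov}.
\end{proof}

For $n=2$ the affine braid group is free, and no relation is needed. This completes the proof of Theorem~\ref{thm:1}.

\begin{remark}
For $\mm=(m,\dots,m)$, the extra generator also has the product form $\beta_n(\cG(u))=B_n(u)\cG(u)B_n(u^{-1})^\dagger$. The matrix $B_n(u)=\Omega(u)^{-1}\rho(B_{n-1})\Omega(u)$ differs from the identity only in the block rows and columns $1,n$, and there equals
\[
q^m\begin{pmatrix}0&u\,\bA_{nn}(\bA_{nn}^\dagger)^{-1}\\-u^{-1}&(G^{(1)}_{n1})^t(\bA_{nn}^\dagger)^{-1}\end{pmatrix}.
\]
Here the conjugation is transported by $\rho$. It fixes $u$ and the entries of the block $G^{(1)}_{n1}$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The action on blocks}
Put $m=m_k$, $x=\bA_{kk}$, $z=\bA_{k,k+1}$ and $\bar x=(x^\dagger)^{-1}$. By \eqref{eq:star}, $z^\dagger=z^t$. Besides exchanging two diagonal blocks, $\beta_k$ sends $\bA_{k,k+1}\mapsto z^t$. For $l<k$ and $l'>k+1$ it acts by
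\begin{align*}
\bA_{kl'}&\mapsto q^m(z^t\bar x\,\bA_{kl'}-\bA_{k+1,l'}),&\bA_{k+1,l'}&\mapsto q^mx\bar x\,\bA_{kl'},\\
\bA_{lk}&\mapsto q^{-m}(\bA_{lk}x^{-1}z-\bA_{l,k+1}),&\bA_{l,k+1}&\mapsto q^{-m}\bA_{lk}x^{-1}x^\dagger.
\end{align*}
All other blocks are fixed.

The powers of $q$ in \eqref{eq:Bk} depend on the normalization of $*$. In terms of the matrix $q^{1/2}\bA$, whose diagonal entries are self-adjoint, the lower left block of \eqref{eq:Bk} carries the factor $q^{m-1}$ in place of $q^m$.

\subsection{Blocks of size one and two}
Let $m=1$ and set $a_{kk}=q^{-1/2}$. Then \eqref{eq:Bk} becomes
\[
\begin{pmatrix}q^{1/2}a_{k,k+1}&-q\\1&0\end{pmatrix}.
\]
This is the action of \cite{CM11}, in the form recalled in \cite[\S1.1]{BCT26}.

For a block $x=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of size two, the quantum determinant is $\delta=ad-q^{-2}bc$, and
\[
x^\dagger=\begin{pmatrix}qa&c\\b+(q-q^{-1})c&qd\end{pmatrix},\qquad(x^\dagger)^{-1}=\frac1{q\delta}\begin{pmatrix}d&-qc\\-q^{-1}b&a\end{pmatrix}.
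\]

\subsection{Cyclic twists}\label{sec:cyclic}
Let $G=G_0^k$, let $\tau$ permute the factors cyclically, and let $I$ consist of $k$ copies of a set $I_0$. Then $W^\tau$ is the Weyl group of $G_0$, and $P_I=P_{I_0}^k$. By Theorems~\ref{thm:braid} and~\ref{thm:int}, the braid groupoid of $G_0$ acts on quantizations of the varieties $P_{I_0}^k$, for every $k\ge1$. For even $k$, applying the Chevalley involution to every second factor identifies $P_{I_0}^k$ with $(P_{I_0}\times P_{I_0}^-)^{k/2}$. For $I_0=\emptyset$ we obtain an action of the full braid group of $G_0$ on a single algebra.

\begin{thebibliography}{CLPRW25}

\bibitem[AV22]{AV22} A.~Appel and B.~Vlaar, \emph{Universal K-matrices for quantum Kac--Moody algebras}, Represent. Theory \textbf{26} (2022), 764--824.

\bibitem[BK19]{BK19} M.~Balagovi\'c and S.~Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. \textbf{747} (2019), 299--353.

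\bibitem[Boa14]{Boa14} P.~Boalch, \emph{Geometry and braiding of Stokes data; fission and wild character varieties}, Ann. of Math. \textbf{179} (2014), 301--365.

\bibitem[Bo04]{Bo04} A.~Bondal, \emph{A symplectic groupoid of triangular bilinear forms and the braid group}, Izv. Math. \textbf{68} (2004), 659--708.

\bibitem[BH99]{BH99} B.~Brink and R.~Howlett, \emph{Normalizers of parabolic subgroups in Coxeter groups}, Invent. Math. \textbf{136} (1999), 323--351.

\bibitem[BCT26]{BCT26} E.~Brodsky, L.~Chekhov and Q.~Tang, \emph{Constructing Casimirs for the quantum reflection equation}, arXiv:2611.08796.

\bibitem[CP94]{CP94} V.~Chari and A.~Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[CM11]{CM11} L.~Chekhov and M.~Mazzocco, \emph{Isomonodromic deformations and twisted Yangians arising in Teichm\"uller theory}, Adv. Math. \textbf{226} (2011), 4731--4775.

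\bibitem[CM13]{CM13} L.~Chekhov and M.~Mazzocco, \emph{Poisson algebras of block-upper-triangular bilinear forms and braid group action}, Comm. Math. Phys. \textbf{322} (2013), 49--71; arXiv:1012.5251.

\bibitem[CLPRW25]{CLPRW25} J.~Chen, M.~Lu, X.~Pan, S.~Ruan and W.~Wang, \emph{iQuantum groups and iHopf algebras I: foundation}, preprint, 2025.

\bibitem[DCP93]{DCP93} C.~De Concini and C.~Procesi, \emph{Quantum groups}, in: D-modules, representation theory, and quantum groups, Lecture Notes in Math. \textbf{1565}, Springer, 1993, 31--140.

\bibitem[DK19]{DK19} L.~Dobson and S.~Kolb, \emph{Factorisation of quasi K-matrices for quantum symmetric pairs}, Selecta Math. (N.S.) \textbf{25} (2019), Paper No.~63.

\bibitem[Du96]{Du96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in: Integrable systems and quantum groups, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

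\bibitem[Ji86]{Ji86} M.~Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem[KT09]{KT09} J.~Kamnitzer and P.~Tingley, \emph{The crystal commutor and Drinfeld's unitarized $R$-matrix}, J. Algebraic Combin. \textbf{29} (2009), 315--335.

\bibitem[KR90]{KR90} A.~N.~Kirillov and N.~Reshetikhin, \emph{$q$-Weyl group and a multiplicative formula for universal $R$-matrices}, Comm. Math. Phys. \textbf{134} (1990), 421--431.

\bibitem[Ko20]{Ko20} S.~Kolb, \emph{Braided module categories via quantum symmetric pairs}, Proc. London Math. Soc. \textbf{121} (2020), 1--31.

\bibitem[KP11]{KP11} S.~Kolb and J.~Pellegrini, \emph{Braid group actions on coideal subalgebras of quantized enveloping algebras}, J. Algebra \textbf{336} (2011), 395--416.

\bibitem[LS90]{LS90} S.~Levendorskii and Y.~Soibelman, \emph{Some applications of the quantum Weyl groups}, J. Geom. Phys. \textbf{7} (1990), 241--254.

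\bibitem[Lu93]{Lu93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Lu09]{Lu09} G.~Lusztig, \emph{Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. \textbf{22} (2009), 739--769.

\bibitem[Ma95]{Ma95} S.~Majid, \emph{Foundations of quantum group theory}, Cambridge University Press, 1995.

\bibitem[MR08]{MR08} A.~Molev and E.~Ragoucy, \emph{Symmetries and invariants of twisted quantum algebras and associated Poisson algebras}, Rev. Math. Phys. \textbf{20} (2008), 173--198.

\bibitem[MRS03]{MRS03} A.~Molev, E.~Ragoucy and P.~Sorba, \emph{Coideal subalgebras in quantum affine algebras}, Rev. Math. Phys. \textbf{15} (2003), 789--822.

\bibitem[Pa97]{Pa97} L.~Paris, \emph{Parabolic subgroups of Artin groups}, J. Algebra \textbf{196} (1997), 369--399.

\bibitem[SZ25]{SZ25} J.~Song and W.~Zhang, \emph{Braid group symmetries on Poisson algebras arising from quantum symmetric pairs}, arXiv preprint, 2025.

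\bibitem[Ug99]{Ug99} M.~Ugaglia, \emph{On a Poisson structure on the space of Stokes matrices}, Int. Math. Res. Not. (1999), no.~9, 473--493.

\bibitem[WZ23]{WZ23} W.~Wang and W.~Zhang, \emph{An intrinsic approach to relative braid group symmetries on $\imath$quantum groups}, Proc. London Math. Soc. \textbf{127} (2023), 1338--1423.

\end{thebibliography}
\end{document}
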